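# Local Li–Yau estimates along the Ricci flow under a scalar curvature upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local Li–Yau estimate for the heat equation along the Ricci flow assuming only a local upper bound on the scalar curvature. The constants depend only on the dimension. No Ricci bound, noncollapsing or completeness is needed. For bounded solutions we prove local gradient and Laplacian estimates whose only curvature hypothesis is a scalar curvature bound at the centre of the ball. The main tool is a cutoff function constructed under this one-point hypothesis.

## 1. Introduction

Let $g(t)$, $t\in[0,T]$, be a smooth Ricci flow on a connected $n$-manifold $M$ without boundary, $n\ge2$. Write $R$ for the scalar curvature, $R_+=\max(R,0)$, $d_t$ for the distance, and $\Box=\partial_t-\Delta_{g(t)}$. Fix $x_0\in M$ and set
$$B_t(\rho)=\{x:d_t(x_0,x)<\rho\},\qquad B_{\rho,T}=\{(x,t):0\le t\le T,\ x\in B_t(\rho)\}.$$
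Throughout, $C$ denotes positive constants depending only on $n$.

### Previous results

Bailesteanu, Cao and Pulemotov [BCP, Theorem 2.7] extended the Li–Yau inequality [LY] to the Ricci flow; see also Liu [L]. Suppose that the flow is complete, that $-k_1g\le \mathrm{Ric}\le k_2g$ on $B_{\rho,T}$, and that $u>0$ solves $\Box u=0$. They proved that for $\alpha>1$, on $B_{\rho/2,T}$,
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le C\alpha^2\Big(\frac{\alpha^2}{(\alpha-1)\rho^2}+\frac1t+\max(k_1,k_2)\Big)+\frac{nk_1\alpha^3}{\alpha-1}.\tag{1}$$
When $|\mathrm{Ric}|\le k$ and $u\le A$ on $B_{\rho,T}$, they also proved [BCP, Theorem 2.2] an estimate of Souplet–Zhang type [SZ]:
$$\frac{|\nabla u|}{u}\le C\Big(\frac1\rho+\frac1{\sqrt t}+\sqrt k\Big)\Big(1+\log\frac Au\Big).\tag{2}$$

The strongest results I know with weaker hypotheses are the following.

* **Li–Yau estimates.** Zhang and Zhu [ZZ, Theorem 1.4] treat closed manifolds with $-1\le R\le R_1$ everywhere. For $1<\alpha\le2$ they bound the left side of (1) by $\frac{n\alpha^2}{2t}+C(R_1+2)^2(\alpha-1)^{-3}$. Both the solution and the curvature bound must be global.
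* **Localization.** Perelman's cutoff [P, Lemma 8.3] needs an upper Ricci bound near $x_0$. H. Huang [H, Theorem 1.1] bounds $|\nabla u|$ locally under an upper Ricci bound. Bamler and Zhang [BZ, Theorem 1.3] construct cutoffs under a local scalar curvature bound, but on closed flows and with constants depending on the global entropy $\nu[g(0),2T]$.
* **Bounded solutions.** On closed flows, solutions $0<u\le A$ satisfy $|\nabla\log u|^2\le t^{-1}\log(A/u)$ [Z, CH] and $|\Delta u|\le A(R+C/t)$ [BZ, Lemma 3.1]. Hamilton-type upper bounds for $\Delta u$ are known on closed flows under a global scalar curvature bound [LWZ, Theorem 3.3], and with explicit constants under a global Ricci bound [GP].

### New results

In place of completeness we assume only

**(H)** $B_t(3\rho)$ has compact closure in $M$ for every $t\in[0,T]$.

**Theorem 1.** *Assume (H). Let $u>0$ be a smooth solution of $\Box u=0$ on $B_{\rho,T}$, let $K\ge0$, and let $1<\alpha\le2$. The following hold on $B_{\rho/2,T}\cap\{t>0\}$.*

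*(a) If $R\le K$ on $B_{\rho,T}$, then*
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le\frac{C}{(\alpha-1)^3}\Big(\frac1t+\frac1{\rho^2}+K\Big).$$

*(b) If $|R|\le K$ on $B_{\rho,T}$, then*
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le\frac{n\alpha^2}{2t}+\frac{C}{(\alpha-1)\rho^2}+\frac{CK}{(\alpha-1)^3}.$$

For $\alpha>2$, the left side is at most $\alpha/2$ times its value for $\alpha=2$.

Thus the two-sided Ricci bound behind (1) is replaced by a one-sided scalar bound. Letting $\rho\to\infty$ in (b) recovers the Zhang–Zhu bound, up to the dimensional constant, on all complete flows with bounded scalar curvature. As $\alpha\to1$, the coefficient of $K$ grows faster than the curvature coefficient in (1). Section 6 shows that some loss is unavoidable: for $n\ge4$ the exponent $3$ cannot be replaced by any number below $2$. I do not determine the optimal exponent in $[2,3]$.

Part (a) with $\alpha=2$ gives a local Harnack inequality. Along a path with $(\gamma(t),t)\in B_{\rho/2,T}$ we have $\frac d{dt}\log u\ge-\frac12|\gamma'|^2-C(t^{-1}+\rho^{-2}+K)$. Hence, for $0<t_1<t_2$,
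$$u(\gamma(t_1),t_1)\le u(\gamma(t_2),t_2)\Big(\frac{t_2}{t_1}\Big)^{C}\exp\Big(\frac12\int_{t_1}^{t_2}|\gamma'|_{g(t)}^2\,dt+C(\rho^{-2}+K)(t_2-t_1)\Big).$$

For bounded solutions, a curvature bound at one point of $M$ suffices.

**Theorem 2.** *Assume (H), and assume $R(x_0,t)\le K$ for $t\in[0,T]$, where $K\ge0$. Let $0<u\le A$ be a smooth solution of $\Box u=0$ on $B_{\rho,T}$. Put*
$$\ell=\log\frac Au,\qquad \Pi=\Big(\frac1t+\frac{\sqrt K}{\rho}\Big)(1+\ell)+\frac{(1+\ell)^2}{\rho^2}.$$
*Then at every point of $B_{\rho/2,T}\cap\{t>0\}$,*
$$|\nabla\log u|^2\le\Big(\frac1t+\frac{C\sqrt K}{\rho}\Big)\ell+\frac{C(1+\ell)^2}{\rho^2},\tag{3}$$
$$|\partial_t\log u|+|\Delta\log u|\le C\big(\Pi+\sqrt{\Pi R_+}\big).\tag{4}$$

Estimate (3) implies (2), and it has the same leading term $\ell/t$ as the global estimate. On a complete flow we may take $K=\max_tR_+(x_0,t)$ and let $\rho\to\infty$, which gives the following.

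**Corollary.** *On any complete Ricci flow, with no curvature assumption, every solution $0<u\le A$ on $M\times[0,T]$ satisfies, for $t>0$,*
$$|\partial_t\log u|+|\Delta\log u|\le C\Big(\frac{1+\ell}{t}+\sqrt{\frac{(1+\ell)R_+}{t}}\Big).$$

Here $R_+$ is evaluated at the point in question, so this improves the results above even on closed manifolds. For example, $u(1+\ell)\le A$ gives $|\Delta u|\le CA\big(t^{-1}+\sqrt{R_+/t}\big)$, whereas the bound of [BZ] is linear in $R$.

### Method

The main new step is the cutoff construction, Theorem 5. We average $(1-d_t^2(x,y))_+$ in $y$ against a conjugate heat kernel based at $x_0$. By a two-point inequality of Bamler [B], this gives a good cutoff as long as the kernel stays near $x_0$. That cutoff in turn yields a local bound on $\partial_th$ for Lipschitz solutions $h$, and this bound keeps the kernel near $x_0$. A continuity argument in time closes the loop.

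## 2. Cutoffs and a maximum principle

All statements are invariant under parabolic rescaling, so **we take $\rho=1$ in Sections 2–5.**

The set $\mathcal U=\bigcup_tB_t(5/2)$ is relatively compact. Indeed, for $t$ near $t_0$ we have $g(t)\ge(0.9)^2g(t_0)$ on the compact closure of $B_{t_0}(3)$, so $B_t(5/2)\subset B_{t_0}(3)$. Finitely many such time intervals cover $[0,T]$.

Let $\phi$ be continuous on $M\times[t_1,t_2]$, and let $t>t_1$. A smooth function $\varphi$ *touches* $\phi$ at $(x,t)$ if $\varphi(x,t)=\phi(x,t)$ and $\varphi\ge\phi$ on $U\times(t-\delta,t]$, for some neighbourhood $U$ of $x$ and some $\delta>0$. We call $\phi$ *$\Gamma$-tame* at $(x,t)$ if every such $\varphi$ satisfies
$$|\nabla\varphi|^2\le\Gamma,\qquad\Box\varphi\le\Gamma\qquad\text{at }(x,t).$$
A *$\Gamma$-cutoff* is a compactly supported continuous function $\phi:M\times[t_1,t_2]\to[0,1]$ that is $\Gamma$-tame wherever $\phi>0$ and $t>t_1$.

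**Lemma 3.** *Let $\phi$ be a $\Gamma$-cutoff. Let $F$ be smooth near $\operatorname{supp}\phi\cap\{t>t_1\}$, with $F\le0$ on $\operatorname{supp}\phi$ for $t$ close to $t_1$. Suppose that wherever $\phi>0$ and $F>0$,*
$$\Box F\le\omega\Big(-aF^2+b\frac{|\nabla F|^2}{F}\Big),$$
*where $a>0$ and $b\ge0$ are constants and $\omega\ge1$ is a function. Then $\phi^2F\le(8+4b)\Gamma/a$.*

*Proof.* If $\phi^2F$ is positive somewhere, it attains a positive maximum $m$ at a point with $t>t_1$. There $\varphi=\sqrt{m/F}$ touches $\phi$. Since $F=m\varphi^{-2}$ and $\phi\le1$, at that point
$$\frac{|\nabla F|^2}{F}\le\frac{4\Gamma F}{\phi^2},\qquad \Box F=-\frac{2F\,\Box\varphi}{\varphi}-\frac{6F|\nabla\varphi|^2}{\varphi^2}\ge-\frac{8\Gamma F}{\phi^2}.$$
As $\omega\ge1$, the hypothesis gives $aF^2\le(8+4b)\Gamma F/\phi^2$. ∎

Call a continuous function $\psi:M\times[t_1,t_2]\to[0,1]$ *admissible* if

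* **(A1)** $|\psi(x,t)-(1-d_t^2(x_0,x))_+|\le1/8$ everywhere, and
* **(A2)** $\psi$ is $5n$-tame wherever $\psi>1/4$ and $t>t_1$.

Restrictions to time subintervals remain admissible. Put $D_j=\{\psi\ge j/8\}$. By (A1), $D_2$ is a compact subset of $B_{1,T}$, and $D_5$ contains $B_{1/2,T}\cap\{t_1\le t\le t_2\}$. For $j=2,3$, the function
$$\phi_j=(\psi-j/8)_+$$
is a $5n$-cutoff supported in $D_j$, and $\phi_j\ge1/8$ on $D_{j+1}$.

We use the standard identities, valid when $\Box h=0$:
$$\Box R=2|\mathrm{Ric}|^2,\qquad\Box|\nabla h|^2=-2|\nabla^2h|^2,\qquad\Box\Delta h=2\langle\mathrm{Ric},\nabla^2h\rangle.\tag{5}$$

The next lemma uses the Ricci flow equation only on $B_{1,T}$. The idea of combining the three identities (5) comes from [BZ, Lemma 3.1]; a related combination appears in [HP].

**Lemma 4.** *Let $\psi$ be admissible on $[t_1,t_2]$.*

*(i) On $D_3$ we have $R\ge-\frac{n}{2(t-t_1)}-C$.*

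*(ii) Let $h$ be a smooth solution of $\Box h=0$ on $B_{1,T}\cap\{t_1\le t\le t_2\}$ with $|h|\le1$, and with $|\nabla h|\le2$ at time $t_1$. Then on $D_4$,*
$$|\partial_th|^2\le C\Big(R_++1+\frac1{t-t_1}\Big).$$

*Proof.* Translate time so that $t_1=0$.

(i) Let $F=-R-\frac n{2t}$. Where $F>0$,
$$\Box F\le-\frac2n\Big(F+\frac n{2t}\Big)^2+\frac n{2t^2}\le-\frac2nF^2.$$
Apply Lemma 3 with $\phi_2$.

(ii) The usual Bernstein–Shi function $w=(8+h^2)|\nabla h|^2$ satisfies
$$\Box w\le-16|\nabla^2h|^2-2|\nabla h|^4+8|\nabla^2h||\nabla h|^2\le-|\nabla h|^4\le-\frac{w^2}{81}.$$
Initially $w\le36$. Lemma 3, applied to $w-37$ and $\phi_2$, gives $|\nabla h|\le L$ on $D_3$ for some $L=L(n)$.

For $\lambda\in\mathbb R$ set
$$F=\lambda\Delta h+\lambda^2(|\nabla h|^2-L^2)-R-\frac{2n}t.$$
By (5) and the Cauchy–Schwarz inequality,
$$\Box F\le-\lambda^2|\nabla^2h|^2-|\mathrm{Ric}|^2+\frac{2n}{t^2}\le-\frac{(\lambda\Delta h-R)^2}{2n}+\frac{2n}{t^2}.$$
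On $D_3$ we have $\lambda\Delta h-R\ge F+2n/t$. Hence $\Box F\le-F^2/(2n)$ on $D_3\cap\{F>0\}$. Lemma 3 with $\phi_3$ gives $F\le C$ on $D_4$, with $C$ independent of $\lambda$. So at each point of $D_4$,
$$\lambda\Delta h-\lambda^2L^2\le R+\frac{2n}{t}+C\qquad\text{for all }\lambda\in\mathbb R.$$
Choose $\lambda=\Delta h/(2L^2)$ at that point, and recall that $\partial_th=\Delta h$. ∎

## 3. Construction of the cutoff

**Theorem 5.** *There is $c=c(n)\in(0,1]$ with the following property. Assume (H) with $\rho=1$, and let $[t_1,t_2]\subset[0,T]$ satisfy*
$$\sqrt{t_2-t_1}+\int_{t_1}^{t_2}\sqrt{R_+(x_0,t)}\,dt\le c.$$
*Then there is an admissible function on $M\times[t_1,t_2]$.*

*Proof.* **Step 1: passing to a closed manifold.** If $M$ is noncompact, choose a compact connected smooth domain whose interior contains $\overline{\mathcal U}$, and double it. Using a partition of unity, extend $g(t)$ from a neighbourhood of $\overline{\mathcal U}$ to a smooth family of metrics on the double. The balls $B_t(5/2)$, and the function $d_t(x_0,\cdot)$ on them, are unchanged.

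If $\psi$ is admissible on the double, so is $\max(\psi,1/8)$. The latter equals $1/8$ outside $B_{1,T}$, so it transfers to $M$. We may therefore assume that $M$ is closed, at the price that the Ricci flow equation holds only on $B_{5/2,T}$.

Let $P_{s,t}$ be the solution operator of $\Box h=0$ from time $s$ to time $t\ge s$. Write $P_{s,t}v(x)=\int v\,d\nu_{x,t;s}$. The $\nu_{x,t;s}$ are probability measures that depend weakly continuously on $(x,t,s)$, and $\nu_{x,t;t}=\delta_x$.

**Step 2: a two-point barrier.** This is a version of [B, Theorem 3.5]. We include the proof because we need its local form.

Let $\gamma:[0,1]\to M$ be a minimizing $g(t)$-geodesic from $x$ to $y$. Extend small vectors $v\in T_xM$ and $w\in T_yM$ to parallel fields along $\gamma$. Using the exponential map of $g(t)$, define
$$\gamma_{v,w}(\sigma)=\exp_{\gamma(\sigma)}\big(\cos\tfrac{\pi\sigma}2\,v+\sin\tfrac{\pi\sigma}2\,w\big),\qquad E(\exp_xv,\exp_yw,t')=\int_0^1|\gamma_{v,w}'|^2_{g(t')}\,d\sigma.$$
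Then $E$ is smooth near $(x,y,t)$, and $E\ge d^2$ with equality at $(x,y,t)$.

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma$. Sum the second variation formula for energy over $(v,w)=(e_i,0)$ and $(0,e_i)$. There are no boundary terms, because the endpoints move along geodesics. We get
$$(\Delta_x+\Delta_y)E=\frac{n\pi^2}2-2\int_0^1\mathrm{Ric}(\gamma',\gamma')\,d\sigma.$$
Thus, at $(x,y,t)$,
$$(\partial_t-\Delta_x-\Delta_y)E=-\frac{n\pi^2}2+\int_0^1(\partial_tg+2\mathrm{Ric})(\gamma',\gamma')\,d\sigma.$$

Choose a smooth function $\beta(x,t)\ge0$ that vanishes where $d_t(x_0,x)\le1$ and is at least $\max_{M\times[0,T]}|\partial_tg+2\mathrm{Ric}|$ where $d_t(x_0,x)\ge3/2$. Suppose $d_t(x,y)<1$. If $d_t(x_0,x)<3/2$, then $\gamma\subset B_t(5/2)$ and the last integral vanishes. Otherwise the integral is at least $-\beta(x,t)$. Since $\pi^2/2<5$, in both cases
$$(\partial_t-\Delta_x-\Delta_y)E\ge-5n-\beta(x,t).\tag{6}$$

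**Step 3: comparison.** Let $G(x,y,t)=(1-d_t^2(x,y))_+$. For fixed $s\in[t_1,t_2)$ and $t\in[s,t_2]$, put
$$J(x,y,t)=\iint G(x',y',s)\,d\nu_{x,t;s}(x')\,d\nu_{y,t;s}(y')+\int_s^tP_{\sigma,t}\big(5n+\beta(\cdot,\sigma)\big)(x)\,d\sigma.$$
This function is nonnegative and continuous, and it equals $G$ at $t=s$. For $t>s$ it is smooth and solves $(\partial_t-\Delta_x-\Delta_y)J=5n+\beta(x,t)$.

We claim that $G\le J$. Otherwise, for small $\delta>0$, the function $G-J-\delta(t-s)$ has a positive maximum. At the maximum point $t>s$ and $G>0$, so $d_t(x,y)<1$. With $E$ from Step 2, the smooth function $1-E-J-\delta(t-s)$ has a local maximum at the same point. Applying $\partial_t-\Delta_x-\Delta_y$ to it must give a nonnegative number, but by (6) it gives at most $-\delta$. This proves the claim.

**Step 4: the candidate.** Set $\nu_t=\nu_{x_0,t_2;t}$ and
$$\psi(x,t)=\int G(x,y,t)\,d\nu_t(y).$$
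This function is continuous and takes values in $[0,1]$. It is $2$-Lipschitz in $x$ with respect to $d_t$, so any $\varphi$ touching it has $|\nabla\varphi|^2\le4$ at the touching point.

Integrate $G\le J$ against $d\nu_t(y)$, using the semigroup property $\int\nu_{y,t;s}\,d\nu_t(y)=\nu_s$. This gives
$$\psi(x,t)-P_{s,t}\psi(\cdot,s)(x)\le\int_s^tP_{\sigma,t}\big(5n+\beta(\cdot,\sigma)\big)(x)\,d\sigma.\tag{7}$$

Let $\varphi$ touch $\psi$ at $(x,t)$. Interpolating with the constant $1$ away from $x$, we may assume that $\varphi$ is smooth and $\varphi\ge\psi$ on all of $M\times(t-\delta,t]$. For $s$ close to $t$, the left side of (7) is then at least
$$\varphi(x,t)-P_{s,t}\varphi(\cdot,s)(x)=\int_s^tP_{\sigma,t}\big(\Box\varphi(\cdot,\sigma)\big)(x)\,d\sigma.$$
Dividing by $t-s$ and letting $s\uparrow t$ gives $\Box\varphi(x,t)\le5n+\beta(x,t)$. Hence $\psi$ is $5n$-tame wherever $d_t(x_0,x)\le1$.

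**Step 5: continuity argument.** Let
$$m(t)=\int\min\{d_t(x_0,y),1\}\,d\nu_t(y).$$
Then $m$ is continuous and $m(t_2)=0$. Since $G$ is $2$-Lipschitz in $y$ and $0\le G\le1$,
$$|\psi(x,t)-G(x,x_0,t)|\le2m(t).$$
So if $m\le1/16$ on $[s,t_2]$, then (A1) holds on that interval. In that case $\psi>1/4$ forces $d_t(x_0,x)<1$, and (A2) follows from Step 4. It therefore suffices to show that $m\le1/16$ on $[t_1,t_2]$.

Suppose not, and let $s<t_2$ be the largest time with $m(s)=1/16$. Then $\psi$ is admissible on $[s,t_2]$. Choose a smooth $h_0:M\to[0,1]$ with
$$|\nabla h_0|_{g(s)}\le2,\qquad|h_0-\min\{d_s(x_0,\cdot),1\}|\le\tfrac1{64},$$
and put $h(\cdot,t)=P_{s,t}h_0$. Then $h(x_0,s)\le1/64$, while $h(x_0,t_2)=\int h_0\,d\nu_s\ge3/64$.

By (A1), $(x_0,t)\in D_4$ for all $t\in[s,t_2]$. Lemma 4(ii) on $[s,t_2]$ now gives
$$\frac1{32}\le\int_s^{t_2}|\partial_th(x_0,t)|\,dt\le C\int_s^{t_2}\Big(\sqrt{R_+(x_0,t)}+1+\frac1{\sqrt{t-s}}\Big)dt\le3Cc.$$
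This is impossible if $c=c(n)$ is small enough. ∎

## 4. Proof of Theorem 1

### Setup for Theorems 1 and 2

In both theorems $R(x_0,t)\le K$. Fix $(x_*,t_*)\in B_{1/2,T}$ with $t_*>0$, and let
$$\tau=\min\Big\{t_*,\frac{c^2}{4(1+\sqrt K)}\Big\},\qquad\text{so that}\qquad\frac1\tau\le\frac1{t_*}+C(1+\sqrt K).\tag{8}$$
Since $\sqrt\tau+\tau\sqrt K\le c$, Theorem 5 provides an admissible $\psi$ on $[t_*-\tau,t_*]$. Translate this interval to $[0,\tau]$. The point of interest becomes $z=(x_*,\tau)\in D_5$.

Write
$$f=\log u,\qquad p=|\nabla f|^2,\qquad H=\nabla^2f,\qquad\mathcal L=\Box-2\langle\nabla f,\nabla\,\cdot\,\rangle.$$
Then $f_t=\Delta f+p$. Bochner's formula and differentiation of this equation in time give
$$\mathcal Lf=-p,\qquad\mathcal Lp=-2|H|^2,\qquad\mathcal Lf_t=2\langle\mathrm{Ric},H\rangle+2\mathrm{Ric}(\nabla f,\nabla f).\tag{9}$$

### The Li–Yau computation

Let $\varepsilon=\alpha-1\in(0,1]$ and $Q=p-\alpha f_t$.

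**Proposition 6.** *Let $\psi$ be admissible on $[t_1,t_2]$, and suppose $|R|\le\kappa$ on $D_3$, where $\kappa>0$. Then on $D_4$,*
$$Q\le\frac{n\alpha^2}{2(t-t_1)}+\frac C\varepsilon+\frac{C\kappa}{\varepsilon^3}.$$

*Proof.* Take $t_1=0$ and work on $D_3$. Put $a=2/(n\alpha^2)\ge1/(2n)$. By (9),
$$\mathcal LQ=-2\Big|H+\frac\alpha2\mathrm{Ric}\Big|^2+\frac{\alpha^2}2|\mathrm{Ric}|^2-2\alpha\,\mathrm{Ric}(\nabla f,\nabla f).$$
We have $-\alpha\Delta f=Q+\varepsilon p$ and $4|\mathrm{Ric}|\,p\le a\varepsilon^2p^2+8n\varepsilon^{-2}|\mathrm{Ric}|^2$. Estimating the first square by its trace therefore gives
$$\mathcal LQ\le-a\Big(Q+\varepsilon p-\frac{\alpha^2}2R\Big)^2+a\varepsilon^2p^2+\frac{10n}{\varepsilon^2}|\mathrm{Ric}|^2.\tag{10}$$

Following the idea of [ZZ], we absorb the last term with a convex function of $R$. Let $q=2\kappa-R\in[\kappa,3\kappa]$ and $Z=q^2/\kappa\in[\kappa,9\kappa]$. By (5),
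$$\mathcal LZ=-\frac{4q}\kappa|\mathrm{Ric}|^2-\frac2\kappa|\nabla q+q\nabla f|^2+2Zp\le-4|\mathrm{Ric}|^2+18\kappa p.\tag{11}$$

Set $\mu=3n/\varepsilon^2$, $\theta=9\mu\kappa/(a\varepsilon)$, and
$$F=Q+\mu Z-\frac1{at}-(9\mu+2)\kappa-\theta.$$
Then $F<0$ on $D_3$ for small $t$, and
$$Q+\varepsilon p-\frac{\alpha^2}2R\ge F+\frac1{at}+\varepsilon p+\theta.$$
Where $F>0$, inequalities (10) and (11) give
$$\mathcal LF\le-a\Big(F+\frac1{at}+\varepsilon p+\theta\Big)^2+a\varepsilon^2p^2+18\mu\kappa p+\frac1{at^2}\le-aF^2-2a\varepsilon pF.$$
The last step uses $2a\varepsilon\theta=18\mu\kappa$. Consequently
$$\Box F\le-aF^2-2a\varepsilon pF+2\sqrt p\,|\nabla F|\le-aF^2+\frac1{2a\varepsilon}\frac{|\nabla F|^2}F.$$
Lemma 3 with $\phi_3$ gives $F\le C/\varepsilon$ on $D_4$. The proposition follows, since $Z\ge0$ and $(9\mu+2)\kappa+\theta\le C\kappa\varepsilon^{-3}$. ∎

**Proof of Theorem 1(b).** Apply Proposition 6 on $[0,\tau]$ with $\kappa\downarrow K$. Evaluate at $z$, and use (8) together with $\sqrt K\le1+K$.

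**Proof of Theorem 1(a).** By Lemma 4(i) and the upper bound on $R$, we have $|R|\le\kappa:=K+n/\tau+C$ on $D_3\cap\{t\ge\tau/2\}$. Apply Proposition 6 on $[\tau/2,\tau]$, evaluate at $z$, and use (8). ∎

## 5. Proof of Theorem 2

Keep the setup of Section 4 and put $\Lambda=\ell+2$.

### The gradient estimate

Replacing $A$ by $A'>A$ and letting $A'\downarrow A$ at the end, we may assume that $\ell$ has a positive lower bound. Then $N=p-\ell/t$ is negative on $D_2$ for small $t$. By (9),
$$\mathcal LN=-2|H|^2-\frac Nt,\qquad\mathcal L(\Lambda^2)=2(\Lambda-1)p\ge\Lambda p.$$

Let $F=N/\Lambda^2$. Where $F>0$,
$$0\ge\mathcal LN=\Lambda^2\mathcal LF+F\,\mathcal L(\Lambda^2)+4\Lambda\langle\nabla f,\nabla F\rangle.$$
Since $0\le2-4/\Lambda\le2$ and $p\ge\Lambda^2F$, it follows that
$$\Box F\le-\frac{Fp}\Lambda+2\sqrt p\,|\nabla F|\le-\frac{Fp}{2\Lambda}+2\Lambda\frac{|\nabla F|^2}F\le\Lambda\Big(-\frac{F^2}2+2\frac{|\nabla F|^2}F\Big).$$
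Lemma 3 with $\phi_2$ and $\omega=\Lambda$ yields
$$p\le\frac\ell t+C\Lambda^2\qquad\text{on }D_3.\tag{12}$$
Evaluating at $z$ and using (8) proves (3).

### The second-order estimate

Let $\Lambda_0=\Lambda(z)$. On the time interval $[\tau/2,\tau]$ define
$$\phi=\Big(\psi-\frac38-\frac{\Lambda}{8\Lambda_0}\Big)_+$$
on $D_3$, and extend it by zero. Then $\phi$ is continuous, $\phi(z)\ge1/8$, and $\Lambda\le5\Lambda_0$ on $\operatorname{supp}\phi$.

Put $\Theta=C_1(\Lambda_0/\tau+\Lambda_0^2)$. By (12) and Lemma 4(i), we can choose $C_1=C_1(n)\ge1$ so that
$$p\le\Theta,\qquad R\ge-\Theta\qquad\text{on }\operatorname{supp}\phi.$$
If $\varphi$ touches $\phi$ at a point where $\phi>0$, then $\varphi+\frac38+\frac\Lambda{8\Lambda_0}$ touches $\psi$ there. Since $\Box\Lambda=-p$ and $|\nabla\Lambda|^2=p$, it follows that $\phi$ is a $C\Theta$-cutoff.

On $\operatorname{supp}\phi$ set
$$S=R+2\Theta\ge\Theta,\qquad V=2\Theta-p\in[\Theta,2\Theta],\qquad W=\sqrt{SV},$$
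and let $X=\nabla\log S$ and $Y=\nabla\log V$. By (5) and (9),
$$\frac{\mathcal LW}W=\frac{|\mathrm{Ric}|^2}S+\frac{|H|^2}V-\langle\nabla f,X\rangle+\frac14|X-Y|^2.$$
The sum of the last two terms is at least $-p-\langle\nabla f,Y\rangle$. Since $p\le V$,
$$|\langle\nabla f,Y\rangle|\le\frac{2|H|p}V\le2|H|\le\frac{|H|^2}{4V}+4V.$$
Therefore
$$\mathcal LW\ge W\Big(\frac{|\mathrm{Ric}|^2}S+\frac{3|H|^2}{4V}-5V\Big).$$

On the other hand, (9) gives
$$|\mathcal Lf_t|\le2|\mathrm{Ric}|(|H|+V)\le W\Big(\frac{2|\mathrm{Ric}|^2}S+\frac{|H|^2}V+V\Big).$$
So for either choice of sign,
$$\mathcal L(\pm f_t-2W)\le-\frac W{2V}\big(|H|^2-22V^2\big).\tag{13}$$

Put $t'=t-\tau/2$ and
$$F=\pm f_t-2W-(1+10\sqrt n)\Theta-\frac{4n}{t'}.$$
Where $F>0$, we have
$$\sqrt n\,|H|\ge|\Delta f|\ge|f_t|-\Theta\ge F+10\sqrt n\,\Theta+\frac{4n}{t'}.$$
Since $22V^2\le88\Theta^2$, this implies
$$|H|^2-22V^2\ge\frac{F^2}n+\frac{20F\Theta}{\sqrt n}+\frac{16n}{t'^2}.$$
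As $W/(2V)\ge1/4$, inequality (13) gives $\mathcal LF\le-F^2/(4n)-5F\Theta/\sqrt n$. Using $p\le\Theta$, we conclude that
$$\Box F\le-\frac{F^2}{4n}+\sqrt n\,\frac{|\nabla F|^2}F.$$

Lemma 3 with the cutoff $\phi$ gives $F(z)\le C\Theta$. Since $1/\tau\le\Theta$ and $W^2\le2\Theta(R_++2\Theta)$,
$$|f_t(z)|\le C\big(\Theta+\sqrt{\Theta R_+(z)}\big).$$
Finally, $|\Delta f|\le|f_t|+\Theta$ at $z$, and $\Theta\le C\,\Pi(x_*,t_*)$ by (8). This proves (4). ∎

## 6. Examples

Each example extends to higher dimensions by adding flat factors.

### The cigar

The cigar flow is $g(t)=|dx|^2/(e^{4t}+|x|^2)$ on $\mathbb R^2$. The distance $s$ from the tip is given by $\sinh s=e^{-2t}|x|$. We have
$$g=ds^2+\tanh^2s\,d\vartheta^2,\qquad\partial_ts=-2\tanh s,\qquad R=\frac4{\cosh^2s}.$$
So $e^{\lambda t}\Phi(s)$ solves the heat equation exactly when $\Phi''+2\coth(2s)\Phi'=\lambda\Phi$. In the variable $\cosh2s=1+2e^{-4t}|x|^2$, this is Legendre's equation. Laplace's integral for the Legendre function gives, for every $\eta\in\mathbb C$, the smooth solution
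$$u_\eta=e^{4\eta(\eta+1)t}\,\Phi_\eta(s),\qquad\Phi_\eta(s)=\frac1\pi\int_0^\pi(\cosh2s+\sinh2s\cos\xi)^\eta\,d\xi.$$

**Linear dependence on $K$ in Theorem 1 is necessary.** The solution $u_{-1/2}$ is positive and eternal. At the tip, $Q=\alpha=\alpha K/4$ for all $t$, where $K=4$. Let $t,\rho\to\infty$, and rescale to obtain any $K>0$.

**A bound at the centre does not suffice in Theorem 1.** Use the same solution, with $x_0$ at distance $\rho/4$ from the tip at time $T$. Then $R(x_0,t)\le4/\cosh^2(\rho/4)$ for all $t\le T$. With this value of $K$, the right sides in Theorem 1 at $t=T$ tend to $0$ as $\rho,T\to\infty$. But $Q=\alpha$ at the tip.

**The curvature terms in Theorem 2 have the right order.** Let $x_0$ be the tip, $K=4$, and $\rho$ large. Take $\eta=\rho^{-1}+i\sqrt{\rho^{-2}+\rho^{-1}}$. Then $\eta(\eta+1)$ is purely imaginary, with modulus comparable to $\rho^{-1/2}$. Also $|u_\eta|\le e^{2s/\rho}<8$ for $s\le\rho$. Thus $u=9+\operatorname{Re}u_\eta$ takes values in $[1,17]$ on $B_{\rho,T}$, and we take $A=17$.

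Since $\partial_\eta\Phi_\eta|_{\eta=0}=2\log\cosh s$, we have $\Phi_\eta'(1)=2\eta\tanh1+O(|\eta|^2)$. So at suitable arbitrarily large times, $|\nabla\log u|^2$ is comparable to $1/\rho$ at $s=1$. At suitable arbitrarily large times, $|\partial_t\log u|$ is likewise comparable to $\rho^{-1/2}$ at the tip. For $t\ge\rho^2$, $\Pi$ is comparable to $1/\rho$. Hence the term $\sqrt K\,\ell/\rho$ in (3) and the term $\sqrt{\Pi R_+}$ in (4) are attained up to constant factors, and neither can be dropped.

### The dependence on $\alpha$

On $S^2\times\mathbb H^2$ consider the Ricci flow
$$g(t)=(1-2t)g_{S^2}+(1+2t)(dr^2+e^{2r}dy^2),\qquad0\le t\le T\le\tfrac14.$$
Its scalar curvature is $R=8t/(1-4t^2)$, so $|R|\le11T$. With $\sigma=1+\frac12\log(1+2t)$, the function
$$u=\sigma^{-1/2}\exp\Big(-\frac{(r+\sigma)^2}{4\sigma}\Big)$$
solves the heat equation. Put $\zeta=(r+\sigma)/(2\sigma)$ and $\varepsilon=\alpha-1$. Then
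$$Q=-\alpha\Delta f-\varepsilon p=\frac{\alpha\big(\zeta+\frac1{2\sigma}\big)-\varepsilon\zeta^2}{1+2t},$$
which is at least $1/(6\varepsilon)$ where $\zeta=1/(2\varepsilon)$.

Suppose Theorem 1(b) held with last term $CK\varepsilon^{-m}$ for some $0<m<2$, even with first term $C/t$. Taking $t=T=\varepsilon^{m/2}$ and $\rho\to\infty$ would give $\varepsilon^{-1}\le C\varepsilon^{-m/2}$, which fails as $\varepsilon\to0$. So for $n\ge4$ the exponent must be at least $2$. In particular, the rate $(\alpha-1)^{-1}$ in (1) cannot be kept under a scalar curvature bound.
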